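\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rs}{rs}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ordm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\simplex}{\mathring{\Delta}}
\newcommand{\ilf}[2]{\langle #1\mid #2\rangle}

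\title{Spectral arbitrariness for trees fails in every possible way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a real symmetric matrix has a given tree as its graph, and that
the multiplicities of its eigenvalues are prescribed in order. Where can the
eigenvalues lie? Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and \v Smigoc
found lists for which five eigenvalues, subject to linear inequalities,
determine all the others, and lists that fix the spectrum up to shifting and
scaling.

We prove that every semialgebraic constraint occurs. For any semialgebraic set
$X$ of relative spacings of $n$ points, defined over $\bQ$, there are a tree
and an ordered multiplicity list for which $n$ distinguished eigenvalues take
exactly the spacings in $X$ and determine the entire spectrum. Hence the
moduli spaces of multiplicity lists for trees are, up to homeomorphism,
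exactly the semialgebraic sets, and every finite set of real algebraic numbers
is part of a rigid spectrum. We also prove that deciding whether a
multiplicity list is realizable for a tree is $\exists\bR$-complete.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The inverse eigenvalue problem for a graph $G$ (IEP-$G$) is to describe the
spectra of the real symmetric matrices whose nonzero off-diagonal entries mark
the edges of $G$. It has a discrete part, which is to find the ordered lists
of multiplicities that occur, and a continuous part, which is to find where
the eigenvalues can be placed once a list has been chosen. A list is called
spectrally arbitrary if every placement is possible. For paths~\cite{Hoch},
and more generally for linear trees~\cite{JW}, all realizable lists are
spectrally arbitrary, and the continuous part disappears.

Barioli and Fallat~\cite{BF} discovered that this is not true of all trees:
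a list can impose a linear equation on the eigenvalues. Further linear
equations were found by Ferrero et~al.~\cite{Fer}, and forced relations among
eigenvalues also appear in recent work on the minimum number of distinct
eigenvalues of a tree~\cite{AHS}. The strongest failures of spectral
arbitrariness known to us are those of Fallat, Hall, Levene, Meyer, Nasserasr,
Oblak and \v Smigoc~\cite{FHL}, who introduced the moduli space
$\RS(T,\ordm)$ of relative spacings that realize a list $\ordm$ for a
tree~$T$. Their main theorem~\cite[Theorem~6.1]{FHL} concerns trees called
lush hedges and lists called critical. It implies that five distinguished
eigenvalues, confined to a union of twelve polyhedral regions, determine the
whole spectrum. They deduce that $\RS(T,\ordm)$ need not be convex, and they
exhibit lists for which it is a single point~\cite[Theorem~8.1]{FHL}.

The present paper determines exactly which constraints a multiplicity list can
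impose. Our main result, Theorem~\ref{thm:main}, replaces five by any number
$n$, and replaces the polyhedral regions by any semialgebraic set $X$ defined
over~$\bQ$. For a suitable hedge and list, $n$ distinguished eigenvalues range
over precisely the spacings in $X$, and all other eigenvalues are functions of
them. In particular $\RS(T,\ordm)$ is homeomorphic to $X$, with no additional
degrees of freedom. By the Tarski--Seidenberg theorem, no larger class of sets
$X$ is possible, even for graphs that are not trees.

We begin (in Section~\ref{sec:construction}) with a construction that turns a
list of conditions on eigenvalues into a hedge and a multiplicity list. Each
condition is carried by a subtree modelled on the Barioli--Fallat tree, and
multiplicities are produced by duplicating branches, as in~\cite{JS,FHL}. The
converse (Section~\ref{sec:converse}) shows that every matrix with these
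multiplicities obeys the conditions. In~\cite{FHL} the structure of a matrix
is forced by making several multiplicities as large as possible. Here it is
forced by a count of distinct eigenvalues, after which the vertex degrees
serve as addresses that send any chosen eigenvalue to any chosen subtree.
Section~\ref{sec:arithmetic} uses this freedom to do arithmetic. It also
explains how to control the outermost eigenvalues, which no subtree can reach.

Statements of this kind go back to Mn\"ev's universality theorem for point
configurations~\cite{Mnev,Shor}, and we follow the usual plan of breaking
polynomials into elementary operations. Point configurations were used
in~\cite{BFHRS} to show that the minimum rank of a general graph depends on
the field. For a tree, by contrast, the maximum multiplicity of a single
eigenvalue is the path cover number~\cite{JLD}, which is easy to compute. We
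show in Section~\ref{sec:consequences} that prescribing all the multiplicities
at once is as hard as solving arbitrary polynomial systems over~$\bR$. Thus
both the discrete and the continuous parts of the problem are already
universal for trees.

\section{Setup and notation}

This section fixes our terminology and recalls the rational functions that
describe a matrix whose graph is a tree.

\subsection{Standard notation}
We write $[n]=\{1,\dots,n\}$, and $\one_E$ for the indicator function of a
set~$E$. For a graph $G$, let $\cS(G)$ consist of the real symmetric matrices
$A=(a_{uv})$ in which, for $u\ne v$, the entry $a_{uv}$ is nonzero exactly when
$uv$ is an edge. If the distinct eigenvalues $\lambda_1<\dots<\lambda_k$ of $A$
have multiplicities $m_j=\mult(\lambda_j,A)$, then $A$ \emph{realizes} the
ordered multiplicity list $\ordm=(m_1,\dots,m_k)$, and also the unordered list
with the same entries. A \emph{strict average} of some real numbers is a
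convex combination of them with all coefficients positive.

\subsection{Relative spacings}
Let $\simplex_{k-2}$ be the set of positive vectors in $\bR^{k-1}$ with
sum~$1$. The \emph{relative spacing} of $\lambda_1<\dots<\lambda_k$ is
\[
\rs(\lambda)=\Bigl(\frac{\lambda_2-\lambda_1}{\lambda_k-\lambda_1},\dots,
\frac{\lambda_k-\lambda_{k-1}}{\lambda_k-\lambda_1}\Bigr)\in\simplex_{k-2}.
\]
Following~\cite{FHL}, $\RS(G,\ordm)$ is the set of relative spacings of the
distinct eigenvalues of the matrices in $\cS(G)$ that realize~$\ordm$. For
$I\subseteq[k]$ with $|I|=n\ge2$, let
$\rho_I\colon\simplex_{k-2}\to\simplex_{n-2}$ be the rational map that sends
$\rs(\lambda)$ to $\rs((\lambda_i)_{i\in I})$.

A set is \emph{$\bQ$-semialgebraic} if it is a finite Boolean combination of
sets $\{g>0\}$, where the $g$ are polynomials with integer coefficients.
Projections of such sets are again of this form, by the Tarski--Seidenberg
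theorem (see~\cite{BCR}). Hence $\RS(G,\ordm)$ and $\rho_I(\RS(G,\ordm))$ are
always $\bQ$-semialgebraic.

\subsection{Hedges and interlacing functions}
Our trees have a root $R$. A vertex $v$ has $d_v$ children, and $T_v$ is the
subtree formed by $v$ and its descendants. Paths are rooted at one end, and
are attached to other vertices by that end. A \emph{hedge}~\cite{FHL} is a
rooted tree whose leaves are equidistant from the root. In a hedge, the
\emph{height} $\h(v)$ is the distance from $v$ to the leaves of~$T_v$.

If $Z=\{z_0,\dots,z_h\}$ and $P=\{p_1,\dots,p_h\}$ satisfy
$z_0<p_1<z_1<\dots<p_h<z_h$, we call
\[
\ilf{Z}{P}(x)=\prod_{z\in Z}(x-z)\Big/\prod_{p\in P}(x-p)
\]
an \emph{interlacing function}. By partial fractions, each of the following
two forms also characterizes the interlacing functions~$f$:
\begin{align}
f(x)&=x-a-\sum_{p\in P}\frac{r_p}{x-p},&& r_p>0;\label{eq:poles}\\
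\frac1{f(x)}&=\sum_{z\in Z}\frac{\nu_z}{x-z},&&\nu_z>0,\quad
\sum_z\nu_z=1.\label{eq:zeros}
\end{align}
For $A\in\cS(T)$, put
$f_v(x)=\det(xI-A[T_v])/\det(xI-A[T_v\setminus v])$, where brackets denote
principal submatrices. The next lemma is standard; compare~\cite{LD,JT}.

\begin{lemma}\label{lem:recursion}
With $c$ running over the children of $v$, we have
\begin{equation}\label{eq:recursion}
f_v(x)=x-a_{vv}-\sum_c\frac{a_{vc}^2}{f_c(x)}.
\end{equation}
Each $f_v$ is an interlacing function $\ilf{Z_v}{P_v}$, and
$P_v=\bigcup_cZ_c$. Moreover,
\begin{equation}\label{eq:mult}
\mult(\lambda,A)=\one_{Z_R}(\lambda)+
\sum_v\Bigl(\sum_c\one_{Z_c}(\lambda)-\one_{P_v}(\lambda)\Bigr),
\end{equation}
where the term belonging to each $v$ is nonnegative.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:recursion} is a Schur complement formula. The next
assertion follows by induction from~\eqref{eq:poles} and~\eqref{eq:zeros}. For
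\eqref{eq:mult}, compare orders of vanishing in $\det(xI-A)=\prod_vf_v(x)$.
\end{proof}

We say that $f$ is \emph{realized on $T$} if $f=f_R$ for some $A\in\cS(T)$.
Since the numbers $a_{vc}^2$ in~\eqref{eq:recursion} can be any positive
weights, realizations can be assembled from the leaves upwards. In particular,
repeated use of~\eqref{eq:poles} and~\eqref{eq:zeros} realizes any
$\ilf{Z}{P}$ on the path with $|Z|$ vertices. For any matrix on a path, $Z_R$
is the whole spectrum and all eigenvalues are simple.

The following observation is a rooted form of the diameter bound
of~\cite{LDJ}, together with its case of equality.

\begin{lemma}\label{lem:tight}
Let $T$ be a hedge of height $H$, and let $A\in\cS(T)$ have $|Z_R|=H+1$. Then
$|P_v|=\h(v)$ for every $v$, and $Z_c=P_v$ for every child $c$ of $v$. Hence
\begin{equation}\label{eq:tight}
\mult(\lambda,A)=\one_{Z_R}(\lambda)+\sum_{v:\,d_v\ge2}(d_v-1)\one_{P_v}(\lambda).
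\end{equation}
\end{lemma}

\begin{proof}
We have $|Z_v|=1+|P_v|\ge1+|Z_c|$, so $|Z_v|\ge\h(v)+1$ for all $v$. If
equality holds at $v$, then it holds at each child $c$, and $Z_c=P_v$. Now
apply~\eqref{eq:mult}.
\end{proof}

\section{Tests, switches, and the program-to-hedge construction}
\label{sec:construction}

We now describe the conditions that our hedges will enforce, and collect them
into programs. To each program we attach a hedge and a multiplicity list, and
in Proposition~\ref{prop:construction} we realize every spectrum that passes
the program.

\subsection{Two ways to use a path}
A path can absorb the effect of its siblings, and it can carry prescribed
eigenvalues from one height to another.

\begin{lemma}\label{lem:absorb}
Let $f$ be an interlacing function with pole set $P\ne\emptyset$. Suppose that
some branches at the root of $T$ already realize functions $f_1,\dots,f_t$
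$(t\ge0)$ with zero set $P$. Suppose that there is at least one other branch,
and that all the other branches are paths with $|P|$ vertices. Then the given
matrices extend to a realization of $f$ on~$T$.
\end{lemma}

\begin{proof}
Write $f$ as in~\eqref{eq:poles}. For small $\eta>0$, the function
$\sum_pr_p/(x-p)-\eta\sum_i1/f_i$ has a positive residue at each $p\in P$. It
therefore equals $w/f_0$, where $w>0$ and $f_0$ is an interlacing function with
zero set~$P$. Realize $f_0$ on each remaining path, and share the weight $w$
equally among them.
\end{proof}

The next lemma belongs to the theory of orthogonal polynomials;
compare~\cite{dBS}.

\begin{lemma}\label{lem:stretch}
Let $S,Y\subseteq\bR$ be finite, with $|Y|=h\ge1$, and suppose that $S$ meets
every component of $\bR\setminus Y$. On the path with $|S|$ vertices there is
a matrix with $Z_R=S$ whose vertex $v$ of height $h$ has $P_v=Y$.
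\end{lemma}

\begin{proof}
Let $g(x)=\prod_{y\in Y}(x-y)$. Choose $x_0<\dots<x_h$ in $S$, one in each
component of $\bR\setminus Y$, and give $x_i$ the mass
$1/\bigl(g(x_i)\prod_{j\ne i}(x_i-x_j)\bigr)$. These masses are positive. By
Lagrange interpolation, they make $g$ orthogonal to all polynomials of degree
less than~$h$. Add these measures over all choices of the $x_i$, add a unit
mass at each point of $S\cap Y$, and normalize. We obtain a probability measure
$\nu$ with support $S$ whose monic orthogonal polynomial of degree $h$ is~$g$.
The Jacobi matrix of $\nu$ has spectrum $S$, and its leading $h\times h$ block
has characteristic polynomial~$g$. Take its last vertex as the root.
\end{proof}

\subsection{Configurations and programs}
Fix integers $H\ge5$ and $r\in[H-1]$, and put $k=3H-1$. Given $W>0$ and
$\pi_1<s_1<\pi_2<\dots<s_{H-1}<\pi_H$, write $\Pi=\{\pi_i\}$, $S=\{s_j\}$ and
\begin{equation}\label{eq:F}
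F(x)=x-s_r-\frac{W}{\ilf{\Pi}{S}(x)}.
\end{equation}
This is an interlacing function with pole set $\Pi$. Its zeros are $s_r$ and
the roots $z_1<\dots<z_H$ of
\begin{equation}\label{eq:z}
\prod_{i}(x-\pi_i)=W\prod_{j\ne r}(x-s_j).
\end{equation}
Since $F$ increases between its poles and $F(s_j)=s_j-s_r$, we have
\begin{multline}\label{eq:order}
z_1<\pi_1<s_1<\dots<z_r<\pi_r<s_r\\
<\pi_{r+1}<z_{r+1}<s_{r+1}<\dots<s_{H-1}<\pi_H<z_H.
\end{multline}

\begin{definition}
An \emph{$(H,r)$-configuration} is a vector $\lambda=(\lambda_1,\dots,\lambda_k)$
that lists the numbers~\eqref{eq:order}, for some choice of $\Pi$, $S$ and~$W$.
The indices in $[k]$ are called \emph{positions}.
\end{definition}

The position of each $z_i$, $\pi_i$ and $s_j$ depends only on $H$ and $r$; for
instance, $s_j=\lambda_{3j}$. Shifting and scaling preserve configurations. We
will often use one letter for both a position and the entry in that position.

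For distinct real numbers $y_1,p,y_2,q,y_3$, divide $\prod_i(x-y_i)$ by
$(x-p)(x-q)$. If the remainder has degree one, denote its root by
$\omega=\omega(y_1,p,y_2,q,y_3)$. This rational function commutes with affine
changes of the variable. If $-p=q=c$ and $e_1,e_2,e_3$ are the elementary
symmetric functions of the $y_i$, the remainder is $(c^2+e_2)x-(c^2e_1+e_3)$,
so
\begin{equation}\label{eq:omega}
\omega=\frac{c^2e_1+e_3}{c^2+e_2}.
\end{equation}

\begin{lemma}\label{lem:omega}
\begin{enumerate}[(a)]
\item When $\omega$ is defined, $\omega=y_2$ if and only if $y_1+y_3=p+q$.
Also, $y_3$ is determined by $\omega$ and $y_1,p,y_2,q$.
\item If $y_1<p<y_2<q<y_3$, then $\omega$ is defined and $p<\omega<q$.
\item In case (b), let $Y=\{y_1,y_2,y_3\}$ and $o_1,\dots,o_d\in(p,q)$. There
are $a\in\bR$ and $w_i>0$ with
\[
\ilf{Y}{p,q}=x-a-\sum_i\frac{w_i}{\ilf{p,q}{o_i}}
\]
if and only if $\omega$ is a strict average of $o_1,\dots,o_d$.
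\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(x)=(x-p)/(x-q)$. Evaluating the remainder at $p$ and $q$ gives
$\chi(\omega)=\chi(y_1)\chi(y_2)\chi(y_3)$. Part (a) follows, since $\chi$ is
injective and $\chi(y_1)\chi(y_3)=1$ is equivalent to $y_1+y_3=p+q$. In case
(b), \eqref{eq:poles} shows that the remainder is $-w(x-\omega)$ with $w>0$,
and $\chi(\omega)<0$ gives $p<\omega<q$. After multiplication by $(x-p)(x-q)$,
the identity in (c) says that $x-a$ is the quotient and that
$w(x-\omega)=\sum_iw_i(x-o_i)$.
\end{proof}

\begin{example}
Take all the $o_i$ equal to $o$. Then (c) describes a hedge of height two
whose leaves have diagonal entry $o$, and it requires $\omega=o$. When $o=y_2$
this is the Barioli--Fallat equation $y_1+y_3=p+q$. Otherwise it is nonlinear,
like the cubic identity in~\cite[Example~6.5]{FHL}. For instance,
by~\eqref{eq:omega},
\begin{equation}\label{eq:hyperbola}
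\omega(y_1,-2,1,2,y_3)=0\quad\Longleftrightarrow\quad(y_1+4)(y_3+4)=12
\end{equation}
whenever the left side is defined.
\end{example}

\begin{definition}\label{def:program}
A \emph{test} is a tuple $\tau=(y_1,p,y_2,q,y_3;o)$ of positions with
$y_1<p<y_2<q<y_3$ and $p<o<q$, such that each of the four open intervals
bounded by $y_1,y_2,y_3$ (including the two unbounded ones) contains the
position of some~$s_j$. A \emph{switch} consists of tests
$\tau_0,\dots,\tau_t$ and positions $o^-<o^0<o^+$ that lie between $p$ and $q$
in each of these tests. A \emph{program} $\cP$ consists of $H$, $r$, a nonempty
finite list of tests called \emph{plain}, and finitely many switches. Its
\emph{load} $J$ is the largest number of tests and switches that mention any
one position.

Let $\lambda\in\bR^k$ have distinct entries, in any order. It \emph{passes} a
plain test if $\omega=o$. It passes a switch if there are
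$o'_0,\dots,o'_t\in\{o^-,o^0,o^+\}$, not all equal to $o^+$, such that
$\omega(\tau_i)$ is a strict average of $o(\tau_i)$ and $o_i'$ for every~$i$.
It passes $\cP$ if it passes all the plain tests and all the switches.
\end{definition}

\subsection{The hedge of a program}
Degrees will be chosen by the following rule, which allows a set of vertices
to be recognized from the sum of its degrees.

\begin{lemma}\label{lem:weights}
Given positive integers $n,Q,J$, put $B=Qn^{2J}+1$ and
$\wt(i)=\sum_{j=0}^{2J}i^jB^j$ for $i\in[n]$. Suppose that two multisets, each
of at most $Q$ elements of $[n]$, have the same total weight, and that the
first has at most $J$ distinct elements. Then they are equal.
\end{lemma}

\begin{proof}
The base $B$ digits of the total weight are the power sums of degrees
$0,\dots,2J$. So every polynomial of degree at most $2J$ has the same sum over
both multisets. Let $C$ be the support of the first. The polynomial
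$\prod_{i\in C}(x-i)^2$ shows that the second is supported in $C$. The Lagrange
polynomials of $C$ then show that the multiplicities agree.
\end{proof}

Given a program $\cP$, we build a hedge $T=T(\cP)$ of height $H$ as follows.
\begin{enumerate}[(1)]
\item For each test $\tau$, plain or not, take a \emph{hub} $g_\tau$ of height
$3$ with a child $v_\tau$. Call $g_\tau$ and $v_\tau$ \emph{upper} vertices.
Number the upper vertices, and give the $i$th one $1+4\wt(i)$ children, where
$n$ and $Q$ in Lemma~\ref{lem:weights} are both the number of upper vertices.
The branches at $g_\tau$ other than $T_{v_\tau}$ are paths with three vertices.
Put $K=4+\sum_{v\text{ upper}}(d_v-1)$.
\item If $\tau$ belongs to a switch, call one child of $v_\tau$ \emph{wild}.
All other children of the vertices $v_\tau$ are \emph{ordinary}. For each
switch with $t+1$ tests, take $2t+1$ additional \emph{idle} vertices. Wild,
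ordinary and idle vertices are called \emph{lower}. Use one color for the
ordinary children of each $v_\tau$, and one color for the wild and idle
vertices of each switch. Attach $1+K\wt'(i)$ leaves to each lower vertex of
color $i$. Here $\wt'$ comes from Lemma~\ref{lem:weights}, with $n$ the number
of colors and $Q$ the number of lower vertices.
\item Take a root $R$ with three children $u_1,u_2,u_3$. Join each hub and each
idle vertex to $u_1$ by its own path, of the length that puts the leaves at
distance $H$ from~$R$. Let $D$ be the number of vertices used so far.
\item Attach $N=D+4$ paths with $H-1$ vertices to each of $u_1,u_2,u_3$.
\end{enumerate}

A \emph{standard assignment} gives the following sets of positions to the
vertices with at least two children:
\begin{gather*}
Z_R=\{z_1,\dots,z_H,s_r\},\qquad P_R=\Pi,\qquad P_{u_i}=S,\\
P_{g_\tau}=\{y_1,y_2,y_3\},\qquad P_{v_\tau}=\{p,q\},\qquad
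P_c=\{o\}\ \text{ for ordinary children $c$ of $v_\tau$}.
\end{gather*}
In addition, among the $3t+2$ wild and idle vertices of a switch, $t$ receive
$\{o^+\}$, $t+1$ receive $\{o^0\}$ and $t+1$ receive $\{o^-\}$, in any
arrangement. We define $\ordm=\ordm(\cP)$ by
\begin{equation}\label{eq:m}
m_j=\one_{Z_R}(j)+\sum_{v:\,d_v\ge2}(d_v-1)\one_{P_v}(j),\qquad j\in[k].
\end{equation}
This does not depend on the arrangement. The $m_j$ are positive, and their sum
is $H+1+\sum_v(d_v-1)\h(v)=|T|$. If $J$ is bounded by a constant, then $T$ and
$\ordm$ can be computed in time polynomial in $H$ and the size of~$\cP$.

\begin{proposition}\label{prop:construction}
If a configuration $\lambda$ passes $\cP$, then some $A\in\cS(T(\cP))$ has
spectrum $\{\lambda_1^{(m_1)},\dots,\lambda_k^{(m_k)}\}$.
\end{proposition}

\begin{proof}
In each switch, give the wild vertices the values $o_i'$ from
Definition~\ref{def:program}. At most $t$ of these are $o^+$, so the idle
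vertices can complete a standard assignment.

Fix a test $\tau$ and put $Y=\{y_1,y_2,y_3\}$. If a child $c$ of $v_\tau$ has
been assigned $o_c$, realize $\ilf{p,q}{o_c}$ on the star $T_c$, with all leaf
entries equal to~$o_c$. By Lemma~\ref{lem:omega}(c), these matrices extend to a
realization of $\ilf{Y}{p,q}$ on $T_{v_\tau}$. Lemma~\ref{lem:stretch} provides
a matrix on a path with $Z_R=S$, in which the vertex of height $3$ carries a
function with pole set $Y$. By Lemma~\ref{lem:absorb} we can realize this same
function on $T_{g_\tau}$. Substituting $T_{g_\tau}$ for the bottom four
vertices of the path, we obtain a function with zero set $S$ on the branch at
$u_1$ that contains~$g_\tau$. The branch containing an idle vertex is treated
in the same way, with $Y$ the single value assigned to that vertex, which lies
strictly between $s_1$ and $s_{H-1}$.

Lemma~\ref{lem:absorb} now realizes $\ilf{\Pi}{S}$ on each $T_{u_i}$. With
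$a_{RR}=s_r$ and $a_{Ru_i}^2=W/3$, we obtain $f_R=F$ as in~\eqref{eq:F}. Thus
$|Z_R|=H+1$, and~\eqref{eq:tight} agrees with~\eqref{eq:m}.
\end{proof}

\section{Recovering the structure from the multiplicities}\label{sec:converse}

We now start from the list $\ordm=\ordm(\cP)$ and show that it leaves no
alternative to the construction. Throughout this section, $A\in\cS(T(\cP))$ has
distinct eigenvalues $\lambda_1,\dots,\lambda_k$ with
$\mult(\lambda_j,A)=m_j$. We do not assume that they are in increasing order.
Put $S=\{\lambda_3,\lambda_6,\dots,\lambda_{3H-3}\}$.

\begin{lemma}\label{lem:count}
We have $|Z_R|=H+1$, and $P_{u_i}=S$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
By~\eqref{eq:m}, each $s\in S$ has multiplicity at least $3N-3$. Deleting the
$D$ vertices from steps (1)--(3) lowers this by at most $D$, and leaves $3N$
paths. Hence $s$ is an eigenvalue of at least $3N-3-D=2N+1$ of these paths, and
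so of at least one path at each $u_i$. This shows that $S\subseteq P_{u_i}$.

It follows that $Z_{u_i}$ meets each of the $H$ components of $\bR\setminus S$.
It also follows from~\eqref{eq:recursion} that $f_R(s)=s-a_{RR}$ for $s\in S$.
Thus $S$ is disjoint from $P_R$ and contains at most one point of $Z_R$, and so
$|Z_R\setminus S|\ge|P_R|$.

Let $P^*$ be the set of points that belong to at least two of the sets
$Z_{u_i}$. By~\eqref{eq:mult}, the three disjoint sets $S$, $Z_R\setminus S$
and $P^*$ consist of eigenvalues. As there are only $3H-1$ distinct
eigenvalues,
\begin{equation}\label{eq:count}
|P_R|+|P^*|\le2H.
\end{equation}
Consider one component of $\bR\setminus S$. If it contains just one or two
points of $P_R$, then it contains a point of $P^*$, because it meets all three
sets $Z_{u_i}$. So it contributes at least $2$ to the left side
of~\eqref{eq:count}, and at least $3$ unless it contains exactly one point
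of~$P_R$. Therefore $|P_R|=H$ and $|Z_R|=H+1$. Finally,
Lemma~\ref{lem:tight} gives $|P_{u_i}|=H-1$, so $P_{u_i}=S$.
\end{proof}

\begin{proposition}\label{prop:converse}
The vector $\lambda$ passes $\cP$. If $\lambda_1<\dots<\lambda_k$, then
$\lambda$ is an $(H,r)$-configuration.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count}, formula~\eqref{eq:tight} applies to $A$. In
particular, $Z_R$ and the sets $P_v$ with $d_v\ge2$ consist of eigenvalues, and
we may regard them as sets of positions. We claim that they form a standard
assignment.

Fix $j$ and compare~\eqref{eq:tight} with~\eqref{eq:m}. The contributions of
the $u_i$ are the same in both. What remains is, in each formula,
\[
\one_{Z_R}(j)+2\cdot\one_{P_R}(j)
+4\sum_{\substack{v\text{ upper}\\ j\in P_v}}\wt(v)
+K\sum_{\substack{c\text{ lower}\\ j\in P_c}}\wt'(\text{color of }c).
\]
The first three terms total less than $K$, and the first two total less
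than~$4$. So each of the four terms has the same value for $A$ as for a
standard assignment. In a standard assignment, position $j$ is used by at most
$J$ upper vertices and at most $J$ colors. By Lemma~\ref{lem:weights}, it is
used in $A$ by the same upper vertices, and by the same number of lower
vertices of each color. This proves the claim.

Lemma~\ref{lem:tight} now gives $f_{v_\tau}=\ilf{y_1,y_2,y_3}{p,q}$, and
$f_c=\ilf{p,q}{o_c}$ for each child $c$ of $v_\tau$, where $P_c=\{o_c\}$. The
value of $\omega$ does not depend on the order of the $y_i$, or on that of $p$
and $q$. By Lemma~\ref{lem:omega}(c), $\omega(\tau)$ is therefore a strict
average of the $o_c$. For a plain test this says that $\omega=o$. In a switch,
at most $t$ of the $t+1$ wild vertices have the value $o^+$, so $\lambda$
passes the switch.

Finally, all three functions $f_{u_i}$ equal $\ilf{\Pi}{S}$, and
$a_{RR}=s_r$ because $f_R(s_r)=0$. Hence $f_R$ has the form~\eqref{eq:F} with
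$W=\sum_ia_{Ru_i}^2$, and its zeros other than $s_r$ occupy the positions of
the~$z_i$. If $\lambda$ is increasing, it is thus a configuration.
\end{proof}

\section{Arithmetic with eigenvalues}\label{sec:arithmetic}

By Propositions~\ref{prop:construction} and~\ref{prop:converse}, the spectra
that realize $\ordm(\cP)$ are exactly the configurations that pass $\cP$. It
remains to write suitable programs. We first describe a semialgebraic set by
four kinds of relation, then deal with the positions that tests cannot mention,
and finally translate the relations into tests.

\subsection{Systems of relations}
A \emph{system} $\Sigma$ is a finite list of relations of the following kinds
among real variables, which may be repeated within a relation:
\begin{enumerate}[(A)]
\item $\alpha+\beta=\gamma$;
\item $\alpha+\beta=1$;
\item $\alpha(12+\beta)=12$;
\item writing $a_i=\alpha_i+\beta_i-1$ for $0\le i\le t$: we have $a_0\ge0$,
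and if $a_0=0$ then $a_i\ge0$ for some $i\ge1$.
\end{enumerate}
We call (A)--(C) the \emph{equations} of $\Sigma$. Some variables
$\xi_1,\dots,\xi_{n-2}$ (possibly none) are designated as \emph{inputs}, and
every other variable must occur in a relation. A solution of the equations is
\emph{admissible} if all variables lie in $(0,1)$ and
$\xi_1<\dots<\xi_{n-2}$.

The idea of obtaining products from sums and reciprocals is taken from
Abrahamsen, Adamaszek and Miltzow~\cite{AAM}.

\begin{lemma}\label{lem:product}
There is a fixed list of equations, in $\alpha,\beta,\gamma$ and auxiliary
variables, all of whose real solutions have $\gamma=\alpha\beta$. For each
$\alpha,\beta\in(0,1)$ it has exactly one solution. This solution is a rational
function of $(\alpha,\beta)$, and all its variables lie in $(0,1)$.
\end{lemma}

\begin{proof}
Repeated use of (A) multiplies or divides a variable by a fixed positive
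integer. The relation
\[
E(u,v):\qquad(1+u)(1-v)=1
\]
is expressed by $u'=12u$, $v+v'=1$ and $v'(12+u')=12$. If $0<u<1/12$, then all
of these variables lie in $(0,1)$. Now impose
\[
E(u,v_1),\qquad E(v_2,u),\qquad v_1+2v_3=v_2,\qquad E(v_3,v_4).
\]
These force $v_1=u/(1+u)$, $v_2=u/(1-u)$, $v_3=u^2/(1-u^2)$ and $v_4=u^2$. All
variables lie in $(0,1)$ if $0<u<1/13$. In this way, square each of
$(\alpha+\beta)/26$, $\alpha/26$ and $\beta/26$. Subtracting the last two
squares from the first gives $\alpha\beta/338$, which we multiply by $338$.
\end{proof}

\begin{lemma}\label{lem:system}
Let $O=\{0<\xi_1<\dots<\xi_{n-2}<1\}$, and let $X\subseteq O$ be
$\bQ$-semialgebraic. There is a system whose equations have exactly one
admissible solution for each input $\xi\in O$. This solution is a rational
function of $\xi$, and it satisfies the relations \textup{(D)} if and only if
$\xi\in X$.
\end{lemma}

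\begin{proof}
The equation $\beta+\beta=1$ produces $1/2$, and Lemma~\ref{lem:product}
produces the nonconstant monomials in~$\xi$. Let $g$ be an integer polynomial,
and let $C$ be an even integer exceeding twice the sum of the absolute values
of its coefficients. We obtain $1/2+g(\xi)/C$ by starting from $1/2$ and adding
or subtracting terms of the form $(\text{monomial})/C$, one at a time. All
intermediate values lie in $(0,1)$.

The set $O\setminus X$ is a finite union of sets
$\{\xi\in O: f=0,\ g_1>0,\dots,g_t>0\}$ with integer polynomials $f,g_i$, since
several equations can be combined in a sum of squares. For each such set,
impose (D) with all $\beta_i=1/2$, with $\alpha_0=1/2+f^2/C$, and with
$\alpha_i=1/2-g_i/C$ for $i\ge1$. This relation fails precisely on that set.
\end{proof}

\subsection{The outermost eigenvalues}
Tests can only mention positions strictly between $s_1$ and $s_{H-1}$. We
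control the four numbers $\pi_1,s_1,s_{H-1},\pi_H$, together with $W$, by
prescribing five of the~$z_i$. The important point is that the constants below
do not depend on~$\ell$.

\begin{lemma}\label{lem:ends}
There are rational numbers $0<\varepsilon<\zeta_1<\dots<\zeta_5$ with the
following property. Let $-\varepsilon\le c_1<\dots<c_{2\ell}\le\varepsilon$,
and put $H=\ell+7$ and $r=\ell+2$. Then there is exactly one
$(H,r)$-configuration with
\begin{align*}
(\pi_2,s_2,\dots,s_{H-2},\pi_{H-1})&=(c_1,\dots,c_{2\ell},1,2,\dots,9),\\
(z_{\ell+2},\dots,z_{\ell+6})&=(\zeta_1,\dots,\zeta_5).
\end{align*}
It is a real analytic function of $(c_1,\dots,c_{2\ell})$.
\end{lemma}

\begin{proof}
Put $U(x)=(x-\pi_1)(x-\pi_H)$, $V(x)=W(x-s_1)(x-s_{H-1})$ and
\[
\Phi(x)=\frac{(x-1)(x-3)(x-5)(x-7)(x-9)}{(x-4)(x-6)(x-8)},\qquad
\theta(x)=\prod_{j=1}^{\ell}\frac{x-c_{2j-1}}{x-c_{2j}}.
\]
By~\eqref{eq:z}, the conditions on the $z_i$ require
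\begin{equation}\label{eq:interpolation}
U(\zeta_i)\phi_i=V(\zeta_i)\quad(i\in[5]),\qquad\text{where }
\phi_i=\Phi(\zeta_i)\theta(\zeta_i).
\end{equation}
These are five linear equations for the five unknown coefficients of the monic
quadratic $U$ and the quadratic~$V$.

First consider the configuration with $\ell=0$, $W=1$,
$U=U_0=(x+2)(x-11)$ and $V=V_0=(x+1)(x-10)$. Let
$(\zeta_1^0,\dots,\zeta_5^0)$ be its $(z_2,\dots,z_6)$. By~\eqref{eq:order},
$2i-1<\zeta_i^0<2i$ for $2\le i\le5$. Also $0<\zeta_1^0<1$, since the left side
of~\eqref{eq:z} minus the right side is $20790-1920$ at $x=0$ and $-1890$ at
$x=1$.

At $(\zeta_i,\phi_i)=(\zeta_i^0,\Phi(\zeta_i^0))$, the
system~\eqref{eq:interpolation} is nonsingular. Indeed, let $(U_1,V_1)$ solve
the homogeneous system, with $\deg U_1\le1$ and $\deg V_1\le2$. Then
$U_1V_0-V_1U_0$ has degree at most four and vanishes at the five points
$\zeta_i^0$, so it is zero. Since $U_0$ and $V_0$ are coprime, $U_0$ divides
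$U_1$, and thus $U_1=V_1=0$.

By continuity, for all $(\zeta_i,\phi_i)$ in some neighborhood of these values,
the system has a unique solution, and this solution has the required form with
\[
W>0,\qquad\pi_1<s_1<-1/2,\qquad\zeta_5<s_{H-1}<\pi_H.
\]
For $x>\varepsilon$, telescoping gives
$1\le\theta(x)\le(x+\varepsilon)/(x-\varepsilon)$, whatever the value
of~$\ell$. We may therefore fix rational $\zeta_i$ close to $\zeta_i^0$, and
then a rational $\varepsilon<\min(\zeta_1,1/2)$, so that $(\zeta_i,\phi_i)$
always lies in that neighborhood. The solution defines a configuration. Each
$\zeta_i$ is a root of~\eqref{eq:z}, and lies in the component of
$\bR\setminus S$ that contains $z_{\ell+1+i}$, so it equals $z_{\ell+1+i}$.
Uniqueness follows from nonsingularity, and analyticity from the simplicity of
all the roots involved.
\end{proof}

\subsection{From systems to programs}

\begin{proposition}\label{prop:program}
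For every system $\Sigma$ there is a program $\cP$ with the following
properties.
\begin{enumerate}[(a)]
\item Each admissible solution $\sigma$ of the equations gives a configuration
$\lambda(\sigma)$, depending analytically on $\sigma$, that passes the plain
tests. It passes the switches if and only if $\sigma$ satisfies the relations
\textup{(D)}. For a fixed integer $b$, it contains
$b,b+\xi_1,\dots,b+\xi_{n-2},b+1$ in a fixed set $I$ of positions.
\item Every configuration that passes the plain tests is obtained from some
$\lambda(\sigma)$ by shifting and scaling.
\item If some vector with distinct entries, in any order, passes the plain
tests, then the equations of $\Sigma$ have a real solution in which no variable
is zero.
\item If $\Sigma$ has no inputs and no relations \textup{(D)}, then $\cP$ has
load at most $30$, and $H$ and $\cP$ have polynomial size and can be computed
in polynomial time.
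\end{enumerate}
\end{proposition}

\begin{proof}
We name positions by the values they are intended to hold.

\emph{The positions.} The \emph{grid points} are the integers $-M,\dots,M$, for
a large $M$. Each occurrence of a variable $\alpha$ in a relation has a
\emph{port}, which is a point $j+\alpha$ in a \emph{cell} $(j,j+1)$. For each
relation we use an integer translate of one of the following patterns:
\begin{align*}
\text{(A)}\quad&(\alpha,\ 4+\gamma,\ 6,\ 8,\ 12+\beta;\ 6),\\
\text{(B)}\quad&(\alpha,\ 5,\ 6,\ 8,\ 12+\beta;\ 6),\\
\text{(C)}\quad&(-4+\alpha,\ -2,\ 1,\ 2,\ 8+\beta;\ 0),\\
\text{(D)}\quad&\tau_i=(o_i-L_i+\alpha_i,\ o_i-3,\ o_i,\ o_i+3,\
o_i+L_i-1+\beta_i;\ o_i),\quad 0\le i\le t.
\end{align*}
The first three are plain tests. The last is a switch, with
$(o^-,o^0,o^+)=(-1,0,1)$, $L_i=6(i+1)$, $o_0=1$ and $o_i=0$ for $i\ge1$. Each
input $\xi_i$ has one additional port $b+\xi_i$, and these share a single cell.
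We place the patterns and this cell at least five units from each other and
from~$\pm M$. The left endpoints of any two occupied cells then differ by at
least four.

If the total number of grid points and ports is odd, discard the grid point
$M$. Let the total be $2\ell$, and put $\kappa=M/\varepsilon$. We identify
these points, in increasing order, with $\kappa c_1,\dots,\kappa c_{2\ell}$ in
Lemma~\ref{lem:ends}, whose configuration we scale by~$\kappa$. This determines
$H$, $r$ and the position of every grid point and port. It also gives positions
to the fourteen \emph{far points} $\kappa y$, where
$y\in\{1,\dots,9,\zeta_1,\dots,\zeta_5\}$.

\emph{The remaining tests.} We add three families of plain tests.
\begin{itemize}
\item The \emph{grid tests} are $(j,j+1,j+3,j+5,j+6;j+3)$ and
$(j,j+1,j+3,j+6,j+7;j+3)$, whenever all the entries are grid points.
\item For consecutive ports $i+\alpha<j+\alpha'$ of the same variable, the
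\emph{copy test} is $(i+\alpha,\,i+2,\,i+3,\,j+\alpha',\,j+2;\,i+3)$.
\item For each far point, the \emph{far test} is
$(-M,-M/2,0,M/2,\kappa y;o_y)$, where $o_y=\omega(-M,-M/2,0,M/2,\kappa y)$.
\end{itemize}
By Lemma~\ref{lem:omega}(b), $o_y/M$ is a rational number in $(-1/2,1/2)$, and
it does not depend on $M$. We take $M$ to be a multiple of a fixed integer, so
that $M/2$ and all the $o_y$ are grid points.

In every test there are at least two grid points strictly between $y_1$ and
$y_2$, and at least two strictly between $y_2$ and $y_3$. The grid points and
ports belong alternately to $\Pi$ and $S$, and all the points mentioned lie
between $s_1$ and $s_{H-1}$. So these are indeed tests in the sense of
Definition~\ref{def:program}.

\emph{What the plain tests say.} Suppose that a vector with distinct entries
passes the plain tests. By Lemma~\ref{lem:omega}(a), the grid tests say that
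the sequence of differences between successive grid entries has periods $5$
and $6$. As $M$ is large, this sequence is constant. After an affine change of
the variable, each grid entry therefore equals the integer that names it. The
far tests now force the far entries to have their intended values, again by
Lemma~\ref{lem:omega}(a). The copy tests say that all ports of a variable give
it the same value, and this value is nonzero because ports differ from grid
points. By Lemma~\ref{lem:omega}(a) and~\eqref{eq:hyperbola}, patterns (A),
(B) and (C) say that the equations of $\Sigma$ hold. This proves (c).

If the vector is a configuration, then the affine change is increasing, and the
order of the positions makes the solution $\sigma$ admissible. Conversely,
given an admissible $\sigma$, let $\lambda(\sigma)$ be the scaled configuration
of Lemma~\ref{lem:ends} with the corresponding ports. The same calculations
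show that it passes the plain tests. The uniqueness in Lemma~\ref{lem:ends}
proves (b).

\emph{What a switch says.} In $\lambda(\sigma)$, formula~\eqref{eq:omega} gives
\[
\omega(\tau_i)-o_i=\frac{9a_i}{9-(L_i-\alpha_i)(L_i-1+\beta_i)}.
\]
The denominator is less than $-16$, and $|a_i|<1$. So $\omega(\tau_i)-o_i$ lies
in $(-1,1)$ and has the sign of $-a_i$. For $i\ge1$, it follows that the only
possible $o_i'$ is the sign of $-a_i$, which is $o^+$ exactly when $a_i<0$. For
$i=0$, there is no possible $o_0'$ if $a_0<0$, the only possibility is $o^+$ if
$a_0=0$, and $o^0$ is possible if $a_0>0$. Hence the switch is passed exactly
when (D) holds. This completes (a).

Under the hypotheses of (d), we may take $M$ linear in the size of $\Sigma$.
Each position is mentioned by at most ten grid tests, two copy tests, fourteen
far tests and one pattern.
\end{proof}

\section{The main theorem}\label{sec:main}

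We can now characterize the constraints that a multiplicity list places on a
chosen set of its eigenvalues. Recall that $\rho_I(\RS(G,\ordm))$ is
$\bQ$-semialgebraic for every graph $G$, so the hypothesis on $X$ below is
necessary.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $X\subseteq\simplex_{n-2}$ be any $\bQ$-semialgebraic set.
There exist a hedge $T$, an ordered multiplicity list $\ordm=(m_1,\dots,m_k)$,
a set $I\subseteq[k]$ of size $n$, and a real analytic map
$\Psi\colon\simplex_{n-2}\to\simplex_{k-2}$ with $\rho_I\circ\Psi=\mathrm{id}$,
such that
\[
\RS(T,\ordm)=\Psi(X).
\]
In particular, $\rho_I$ restricts to a homeomorphism from $\RS(T,\ordm)$ onto
$X$. The eigenvalues $(\lambda_i)_{i\in I}$ of a matrix in $\cS(T)$ that
realizes $\ordm$ can be prescribed if and only if their relative spacing lies
in $X$, and they determine the entire spectrum.
\end{theorem}

\begin{proof}
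Identify $\simplex_{n-2}$ with the set $O$ of Lemma~\ref{lem:system} by the
map $\xi\mapsto\rs(0,\xi_1,\dots,\xi_{n-2},1)$. Let $\Sigma$ be the system
which that lemma gives for $X$, and let $\sigma(\xi)$ be its admissible
solution with input $\xi$. Take $\cP$ and $I$ from
Proposition~\ref{prop:program}, and put $T=T(\cP)$, $\ordm=\ordm(\cP)$ and
\[
\Psi(\xi)=\rs\bigl(\lambda(\sigma(\xi))\bigr).
\]
By Proposition~\ref{prop:program}(a), $\Psi$ is analytic and
$\rho_I\circ\Psi=\mathrm{id}$.

By Propositions~\ref{prop:construction} and~\ref{prop:converse}, an increasing
vector is the list of distinct eigenvalues of a matrix realizing $\ordm$ if and
only if it is a configuration that passes~$\cP$. By
Proposition~\ref{prop:program}(a),(b) and Lemma~\ref{lem:system}, these
configurations are exactly the vectors obtained by shifting and scaling
$\lambda(\sigma(\xi))$ with $\xi\in X$. Hence $\RS(T,\ordm)=\Psi(X)$.
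\end{proof}

\begin{example}
Take $n=3$, and write a spacing as $(p_1,p_2)$. The set $X=\{p_1\le p_2\}$
gives a list whose moduli space is a half-open interval. The set
$X=\{p_1=p_2\text{ or }p_1=2p_2\}$ gives a list that has exactly two realizing
spectra, up to shifting and scaling. The set $X=\{p_1^3=2p_2^3\}$ gives a list
that forces two distances between eigenvalues to be in the ratio $\sqrt[3]{2}$.
\end{example}

\begin{remark}
Our hedges contain vertices with only one child, so they are not lush, and
Theorem~\ref{thm:main} does not reprove the description in~\cite{FHL} of the
realizing matrices for lush hedges. They are also very large, and their height
grows with the description of $X$. We do not know whether the theorem holds for
lush hedges, or for trees of bounded diameter.
\end{remark}

\section{Rigidity, topology and complexity}\label{sec:consequences}

We finish with three consequences. The first concerns rigid lists, meaning
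those for which $\RS(T,\ordm)$ is a single point. The rigid lists constructed
in~\cite[Theorem~8.1]{FHL} all have the same five distinguished eigenvalues,
which lie in a number field generated by a root of one particular sextic. In
fact all algebraic spacings occur.

\begin{corollary}\label{cor:rigid}
Let $\theta_1<\dots<\theta_n$ be real numbers, where $n\ge2$. They occur
together in a spectrum that realizes a rigid list for some tree if and only if
$\rs(\theta)$ has algebraic coordinates.
\end{corollary}

\begin{proof}
A one-point set is $\bQ$-semialgebraic if and only if the point has algebraic
coordinates. This gives necessity. For sufficiency, apply
Theorem~\ref{thm:main} to $X=\{\rs(\theta)\}$.
\end{proof}

Next, the failure of convexity found in~\cite{FHL} extends to a complete list
of homeomorphism types.

\begin{corollary}\label{cor:topology}
A topological space is homeomorphic to $\RS(T,\ordm)$, for some tree $T$ and
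some list $\ordm$, if and only if it is homeomorphic to a semialgebraic set. In
particular, every finite simplicial complex occurs, and so does the moduli
space $\RS(G,\ordm')$ of every graph $G$ and list~$\ordm'$.
\end{corollary}

\begin{proof}
By the triangulation theorem~\cite[Theorem~9.2.1]{BCR}, applied to a bounded
homeomorphic copy and its closure, every semialgebraic set is homeomorphic to a
union of open simplices of a finite simplicial complex. For large $n$, this
complex can be embedded in $\simplex_{n-2}$ with rational vertices. The union
is then $\bQ$-semialgebraic, and Theorem~\ref{thm:main} applies. The converse
is the Tarski--Seidenberg theorem.
\end{proof}

Finally, we turn to the discrete part of the IEP-$G$. The class $\exists\bR$
consists of the decision problems that reduce in polynomial time to the
existential theory of the reals, and it contains NP. A standard complete
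problem is to decide whether a list of equations of the forms $x=1$, $x+y=z$
and $xy=z$ has a real solution; see~\cite{Shor,SCM}.

\begin{theorem}\label{thm:complexity}
It is $\exists\bR$-complete to decide whether a given ordered multiplicity list
is realizable for a given tree. The same is true for unordered lists, and both
statements remain true when the tree is required to be a hedge.
\end{theorem}

\begin{proof}
Realizability asks for $A\in\cS(T)$, an orthogonal matrix $Q$, and distinct
(in the ordered case, increasing) numbers $\lambda_j$ such that $Q^\top AQ$ is
the diagonal matrix with $m_j$ copies of each $\lambda_j$. This is an
existential sentence of polynomial length, so both problems are in
$\exists\bR$.

For hardness, take a list $\mathcal E$ of equations of the three forms above.
We may assume that the form $x=1$ occurs. Substitute $(x^+-x^-)/\delta$ for
each variable $x$, with one common new variable $\delta$. After clearing
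denominators, the three forms become
\begin{gather*}
x^+=x^-+\delta,\qquad x^++y^++z^-=x^-+y^-+z^+,\\
x^+y^++x^-y^-+\delta z^-=x^+y^-+x^-y^++\delta z^+.
\end{gather*}
Using (A) and Lemma~\ref{lem:product}, we express each of these by a bounded
number of equations. This gives a system $\Sigma$ with no inputs and no
relations (D). Let $\cP$ be its program. By Proposition~\ref{prop:program}(d),
we can compute $T(\cP)$ and $\ordm(\cP)$ in polynomial time.

Suppose that $\mathcal E$ has a real solution. Put
$x^\pm=\delta(1+\max(\pm x,0))$. For small $\delta>0$ this extends to an
admissible solution of $\Sigma$. By Propositions~\ref{prop:program}(a)
and~\ref{prop:construction}, the ordered list $\ordm(\cP)$ is realizable, and
hence so is the unordered list.

Conversely, suppose that the unordered list is realizable. Number the
eigenvalues of a realizing matrix so that $\lambda_j$ has multiplicity $m_j$.
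By Proposition~\ref{prop:converse}, $\lambda$ passes $\cP$. By
Proposition~\ref{prop:program}(c), $\Sigma$ has a real solution with
$\delta\ne0$, and this gives a real solution of~$\mathcal E$.
\end{proof}

In particular, unless $\exists\bR=\mathrm{NP}$, the realizable multiplicity
lists of trees have no description by combinatorial certificates that can be
checked in polynomial time.

\end{document}
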